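\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tc}{\mathfrak{t}}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{$L$-cumulants, independence and tree models without M\"obius functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zwiernik's theorem on $L$-cumulants characterizes the independence of blocks of random variables by four equivalent conditions. We prove all the equivalences at once, by subtracting two of the equations that define $L$-cumulants and looking at a minimal violation. We also make explicit two conventions that the original proof uses tacitly and without which the statement is false. The same defining equations give a direct proof of the monomial parametrization of the two-state general Markov model in tree cumulants. That proof needs no induction and yields a product formula for trees with arbitrary degrees.
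\end{abstract}
\maketitle

\section{Introduction}

Cumulants turn independence, which is a nonlinear condition on moments, into the vanishing of coordinates. This can be explained through the lattice of all set partitions (see \cite{Speed}). Zwiernik \cite{Z} showed that the phenomenon persists for smaller lattices $L$ of partitions. His \emph{$L$-cumulants} include classical, free and Boolean cumulants, central moments, and the tree cumulants of \cite{ZS}.

Throughout, $X=(X_1,\ldots,X_n)$ is a real random vector with finitely many values, and $[n]=\{1,\ldots,n\}$. For a nonempty set $I\subseteq[n]$ and a partition $\pi$ of $I$ we put
$$
\mu_I\;=\;\E\Big[\prod_{i\in I}X_i\Big],\qquad\qquad \mu(\pi)\;=\;\prod_{B\in\pi}\mu_B .
$$
Entries of $X$ may be repeated, so moments indexed by multisets are included.

The central general result of \cite{Z} is its Theorem~5.2: the moments factorize along a partition $\pi_0$ exactly when the $L$-cumulants that mix blocks of $\pi_0$ vanish. Each of these properties can be stated for sets or for partitions, which gives four conditions. The proof in \cite{Z} goes through six implications, one of them by induction. It twice invokes a lemma of Weisner and Rota \cite{Rota,Weisner} on sums of the M\"obius function. Hasebe and Lehner \cite[Section~7.1]{HL} later used the same lemma for exchangeability systems. For the lattice of all partitions, Lehner \cite[Section~2]{Lehner} has a short proof of the vanishing by roots of unity, based on a formula special to that lattice.

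Our proof, given in Theorem~\ref{th:main}, shows that a minimal violation of any one of the conditions violates all four. It uses only the definition of $L$-cumulants. The identity behind it is familiar: it underlies the passage from vanishing cumulants to factorization in \cite{Lehner} and \cite{Z}, and the proof of Weisner's lemma in \cite[Section~3.9]{Stanley}. Our observation is that this identity and one minimal choice give the whole theorem.

The printed statement in \cite{Z} needs two clarifications. Meets with $\pi_0$ must be common refinements, and the conditions on partitions must be imposed on all subvectors of $X$. The original proof uses both, and we give counterexamples to the statement without either one. We also show that the first requirement holds for every pair $(L,\pi_0)$ for which the printed theorem is true, so no generality is lost.

The result that motivates \cite{Z} is the monomial parametrization of binary tree models, stated there as Theorem~6.2. It is due to Zwiernik and Smith \cite[Proposition~4.1 and Appendix~B]{ZS}, who argue by induction on the number of leaves and treat degenerate variables separately. We reprove it in Theorem~\ref{th:tree} by multiplying out the joint distribution over the edges. This device is the high-temperature, or loop series, expansion of statistical physics; see Chertkov and Chernyak \cite{CC} and especially Watanabe and Fukumizu \cite[Theorem~1]{WF}, whose vertex weights agree with ours up to normalization. What we add is that the surviving terms are indexed by tree partitions, so that the expansion is the system of equations defining tree cumulants. Tree cumulants are also treated in the monograph \cite{Zbook}; our comparisons refer to the papers cited above.

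Sections~\ref{sec:comb} and~\ref{sec:def} fix the notation and the definition. Section~\ref{sec:prop} contains the proof of the independence theorem, its consequences and the discussion of its hypotheses. Section~\ref{sec:tree} deals with tree models and hidden Markov processes.

\section{Combinatorial preliminaries}\label{sec:comb}

The letter $I$ always denotes a nonempty subset of $[n]$, and also the partition of this subset into one block. For partitions of $I$ we write $\delta\le\pi$ if $\delta$ refines $\pi$. The symbol $\wedge$ denotes the common refinement, whose blocks are the nonempty intersections of blocks. The restriction of $\pi$ to a subset $B$ is $\pi(B)$.

Fix a partition $\pi_0$ of $[n]$. For a partition $\pi$ of $I$ we abbreviate $\pi\wedge\pi_0(I)$ to $\pi\wedge\pi_0$, and we call $\pi$ \emph{mixed} if $\pi\not\le\pi_0(I)$. In particular, a set $I$ is mixed if it meets at least two blocks of $\pi_0$.

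A \emph{family} $\mathbf L$ assigns to each $I$ a set $L(I)$ of partitions of $I$ that contains the one-block partition. We shall use the following condition on $\mathbf L$ and $\pi_0$.
\begin{itemize}
\item[(M)] If $\pi\in L(I)$, then $\pi\wedge\pi_0\in L(I)$.
\end{itemize}

In \cite{Z} one starts from a \emph{partition lattice} $L$. This is a set of partitions of $[n]$ that contains the finest and the coarsest partition and is a lattice under $\le$. Then $L(I)=\{\pi(I):\pi\in L\}$. Restriction commutes with $\wedge$, so in this case it is enough to check (M) for $I=[n]$. Hence (M) holds for every $\pi_0\in L$ whenever $L$ is closed under common refinement. This covers the lattices of all, non-crossing, interval, one-cluster and tree partitions studied in \cite{Z}.

\section{The equations defining $L$-cumulants}\label{sec:def}

\begin{defn}
The numbers $\ell(\pi)$, for $\pi\in L(I)$, are defined by
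\begin{equation}\label{eq:def}
\mu(\pi)\;=\;\sum_{\delta\in L(I),\ \delta\le\pi}\ell(\delta)\qquad\text{for all }\pi\in L(I).
\end{equation}
The \emph{$L$-cumulant} $\ell_I$ is the value of $\ell$ at the one-block partition $I$.
\end{defn}

The system \eqref{eq:def} is triangular with unit diagonal, so it has exactly one solution. In \cite[Definition~4.1]{Z} this solution is written out using the inverse matrix, that is, the M\"obius function of $L(I)$. We never need that matrix.

By triangularity, $\ell_I$ equals $\mu_I$ plus a fixed integer combination of the products $\mu(\delta)$ with $\delta<I$. Hence the passage from $(\mu_I)$ to $(\ell_I)$ is a polynomial change of coordinates with a polynomial inverse.

\section{Properties of $L$-cumulants}\label{sec:prop}

\subsection{Independence and translations}

\begin{thm}[{Zwiernik \cite[Theorem~5.2]{Z}}]\label{th:main}
If $\mathbf L$ and $\pi_0$ satisfy {\rm(M)}, then the following conditions are equivalent:
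\begin{itemize}
\item[(i)] $\mu(\pi)=\mu(\pi\wedge\pi_0)$ for all $I$ and all $\pi\in L(I)$;
\item[(ii)] $\mu_I=\mu(\pi_0(I))$ for all $I$;
\item[(iii)] $\ell(\pi)=0$ for all $I$ and all mixed $\pi\in L(I)$;
\item[(iv)] $\ell_I=0$ for all mixed $I$.
\end{itemize}
\end{thm}

\begin{proof}
Put $D(\pi)=\mu(\pi)-\mu(\pi\wedge\pi_0)$, which is zero unless $\pi$ is mixed. The partitions below $\pi\wedge\pi_0$ are exactly the unmixed partitions below $\pi$. By (M) we may subtract equation \eqref{eq:def} for $\pi\wedge\pi_0$ from the one for $\pi$, and we get
\begin{equation}\label{eq:key}
D(\pi)\;=\;\sum_{\substack{\delta\in L(I),\ \delta\le\pi\\ \delta\text{ mixed}}}\ell(\delta)\qquad\text{for all }\pi\in L(I).
\end{equation}

Call a mixed $\pi\in L(I)$ \emph{bad} if $D(\pi)\ne0$ or $\ell(\pi)\ne0$. If no partition is bad, then all four conditions hold. Otherwise choose a minimal set $I$ such that $L(I)$ contains a bad partition, and then a minimal bad $\pi\in L(I)$. Now \eqref{eq:key} reads $D(\pi)=\ell(\pi)$, so both numbers are nonzero. If $\pi$ had more than one block, the minimality of $I$ would give $\mu_B=\mu(\pi_0(B))$ for every $B\in\pi$, and the product of these equations says that $D(\pi)=0$. Hence $\pi=I$ and
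$$
\mu_I-\mu(\pi_0(I))\;=\;\ell_I\;\ne\;0,
$$
so all four conditions fail.
\end{proof}

\begin{rem}
The proof is valid when the $\mu_I$ are arbitrary elements of a commutative ring. Apply it in the quotient of the polynomial ring $\mathbb Z[\mu_I: I]$ by the equations in any one of (i)--(iv). It follows that the four sets of equations generate the same ideal.
\end{rem}

To state the probabilistic meaning, suppose that $X_i$ takes values in a set of size $r_i\ge2$. Form a longer vector by listing each $X_i$ exactly $r_i-1$ times, and extend $\pi_0$ by placing all copies of $i$ in the block of $i$. Subsets of the new index set are the multisets used in \cite{Z}. For binary variables nothing changes.

\begin{cor}
Let $\mathbf L$ be a family on the new index set that satisfies {\rm(M)} for the extended partition. Then the subvectors $X_C$, $C\in\pi_0$, are independent if and only if $\ell_I=0$ for all mixed $I$.
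\end{cor}

\begin{proof}
For the longer vector, (ii) says that $\E[\prod_C f_C(X_C)]=\prod_C\E[f_C(X_C)]$ whenever each $f_C$ is a monomial of degree less than $r_i$ in each $X_i$. By interpolation these monomials span all functions of $X_C$, including the indicators of points. So (ii) is equivalent to independence.
\end{proof}

\begin{cor}[Semi-invariance]
Suppose that {\rm(M)} holds for each split $i|([n]\setminus i)$. Then replacing $X$ by $X+a$, where $a\in\R^n$, adds $a_i$ to $\ell_i$ and preserves every $\ell_I$ with $|I|\ge2$.
\end{cor}

\begin{proof}
Translate one entry $X_i$, $i\in I$, at a time. For each partition $\delta$ of $I$ the product $\mu(\delta)$ is linear in $X_i$, and so $\ell_I$ is linear in $X_i$. Thus $\ell_I$ changes by the $L$-cumulant in which $X_i$ is replaced by the constant $a_i$. A constant is independent of the other entries, so by Theorem~\ref{th:main} this change is zero when $|I|\ge2$. Finally, $\ell_i=\mu_i$.
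\end{proof}

\subsection{The hypotheses}

Nothing in this subsection is used in the other proofs. Its purpose is to compare Theorem~\ref{th:main} with the wording of \cite{Z}. There $L$ is any partition lattice, with its own meet $\wedge_L$, and $\pi_0\in L$. Read literally, the first and third conditions concern only $I=[n]$:
\begin{itemize}
\item[(i$'$)] $\mu(\pi)=\mu(\pi\wedge_L\pi_0)$ for all $\pi\in L$;
\item[(iii$'$)] $\ell(\pi)=0$ for all mixed $\pi\in L$.
\end{itemize}
The literal statement fails for two separate reasons. In the examples, a coin is a uniform variable on $\{0,1\}$.

\begin{exmp}[Condition (M) is needed]
Let $L=\{1|2|3|4,\ 12|34,\ 123|4,\ 1234\}$ and $\pi_0=12|34$. Let $X_1,X_3,X_4$ be independent coins and let $X_2=X_1$. Then (ii) holds. However, (iii$'$) and (iv) fail, because
$$
\ell_{1234}\;=\;\mu_{1234}-\mu_{12}\mu_{34}-\mu_{123}\mu_4+\mu_1\mu_2\mu_3\mu_4\;=\;-\tfrac1{16}.
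$$
\end{exmp}

\begin{exmp}[Subvectors are needed]
Let $L=\{1|2|3,\ 12|3,\ 1|23,\ 123\}$ and $\pi_0=1|2|3$, so that (M) holds. Let $X_2$ be a coin. Given $X_2=1$, let $X_1$ and $X_3$ be independent coins. Given $X_2=0$, let them be the same coin. Then $\mu(\pi)=1/8$ for all $\pi\in L$, so (i$'$) and (iii$'$) hold. But $\ell_{13}=\mu_{13}-\mu_1\mu_3=1/8$, so (ii) and (iv) fail.
\end{exmp}

The next result shows that assuming (M) costs nothing, and records what remains true of the primed conditions.

\begin{prop}
Let $L$ be a partition lattice and let $\pi_0\in L$.
\begin{itemize}
\item[(a)] Conditions {\rm(i$'$)} and {\rm(iii$'$)} are always equivalent.
\item[(b)] Condition {\rm(ii)} implies {\rm(iii$'$)} for every distribution on $\{0,1\}^n$ if and only if {\rm(M)} holds.
\item[(c)] Suppose that {\rm(M)} holds, that all $\mu_i$ are nonzero, and that $L$ contains every partition with at most one non-singleton block. Then {\rm(i$'$)} and {\rm(iii$'$)} are equivalent to {\rm(i)--(iv)}.
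\end{itemize}
\end{prop}

\begin{proof}
(a) For $I=[n]$, the subtraction that gave \eqref{eq:key} is valid with $\wedge_L$ in place of $\wedge$. So (iii$'$) implies (i$'$), while a minimal mixed $\pi\in L$ with $\ell(\pi)\neq0$ violates (i$'$).

(b) Sufficiency of (M) is part of Theorem~\ref{th:main}. Conversely, assume the implication and let $\pi\in L$. Whenever the blocks of $\pi_0$ are independent, (ii) and (a) give
$$
\mu(\pi\wedge\pi_0)\;=\;\mu(\pi)\;=\;\mu(\pi\wedge_L\pi_0).
$$
The outer terms are monomials in the moments $\mu_B$ of unmixed sets $B$. These moments are affine coordinates for the distributions of the blocks, so they range over a set with nonempty interior. The two monomials therefore coincide, which means that $\pi\wedge\pi_0=\pi\wedge_L\pi_0\in L$.

(c) Under (M) the two meets with $\pi_0$ agree, so (i) implies (i$'$). Conversely, apply (i$'$) to the partition consisting of $I$ and singletons. Cancelling $\prod_{j\notin I}\mu_j$ gives (ii).
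\end{proof}

\section{Tree cumulants and binary hidden variables}\label{sec:tree}

\subsection{The general Markov model}

Let $T=(V,E)$ be a tree with leaf set $[n]$, $n\ge2$, whose edges are directed away from a root $r$. The root may be a leaf. Let $T(I)=(V(I),E(I))$ be the smallest subtree containing $I$, and let $r(I)$ be its vertex nearest to $r$.

A partition $\pi$ of $I$ is a \emph{tree partition} if the subtrees $T(B)$, $B\in\pi$, have pairwise disjoint vertex sets. Equivalently, as in \cite{Z}, $\pi$ is induced on $I$ by the components left after deleting some edges of $T$. Let $\cT(I)$ be the set of tree partitions of $I$. The $L$-cumulants of this family are the \emph{tree cumulants} $\tc_I$. Since $T(C)\subseteq T(B)$ for $C\subseteq B$, any refinement $\delta$ of a partition $\pi\in\cT(I)$ satisfies
\begin{equation}\label{eq:prod}
\delta\in\cT(I)\quad\Longleftrightarrow\quad\delta(B)\in\cT(B)\ \text{ for all }B\in\pi .
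\end{equation}

Let $(X_v)_{v\in V}$ have values in $\{0,1\}^V$ and joint distribution
\begin{equation}\label{eq:joint}
p(x)\;=\;p_r(x_r)\prod_{(u,v)\in E}p_{v|u}(x_v|x_u).
\end{equation}
The two-state general Markov model consists of the resulting distributions of the leaves. Write $p_v$ for the distribution of $X_v$, and put
$$
\mu_v=\E X_v,\qquad \sigma_v=\mu_v(1-\mu_v),\qquad \eta_{uv}=p_{v|u}(1|1)-p_{v|u}(1|0).
$$
We also need the polynomials $q_d(t)=(1-t)^{d-1}-(-t)^{d-1}$ for $d\geq 1$. The first three are $q_1=0$, $q_2=1$ and $q_3=1-2t$.

\begin{thm}\label{th:tree}
For every rooted tree we have $\tc_i=\mu_i$ and, for $|I|\ge2$,
\begin{equation}\label{eq:tree}
\tc_I\;=\;\sigma_{r(I)}\prod_{v\in V(I)\setminus I}q_{\deg(v)}(\mu_v)\prod_{(u,v)\in E(I)}\eta_{uv},
\end{equation}
where degrees are taken in $T(I)$. In particular, if all degrees are at most three and $\bar\mu_v=1-2\mu_v$, we obtain the formula of Zwiernik and Smith:
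$$
\tc_I\;=\;\tfrac14\big(1-\bar\mu_{r(I)}^2\big)\prod_{\deg(v)=3}\bar\mu_v\prod_{(u,v)\in E(I)}\eta_{uv}.
$$
\end{thm}

\begin{proof}
Let $w_I$ be the claimed value of $\tc_I$ and let $w(\pi)=\prod_{B\in\pi}w_B$. It suffices to show that
\begin{equation}\label{eq:forest}
\mu_I\;=\;\sum_{\pi\in\cT(I)}w(\pi)\qquad\text{for all }I.
\end{equation}
Indeed, multiplying \eqref{eq:forest} over the blocks of a tree partition and using \eqref{eq:prod} shows that $w$ solves \eqref{eq:def}, and that system has only one solution.

The probability $p_{v|u}(1|x_u)$ is an affine function of $x_u$ with slope $\eta_{uv}$ and mean $\mu_v$. Therefore
$$
p_{v|u}(x_v|x_u)\;=\;p_v(x_v)+\eta_{uv}(x_u-\mu_u)(2x_v-1).
$$
Substitute this into \eqref{eq:joint} and multiply out. The terms are indexed by the set $F\subseteq E$ of edges at which the second summand is chosen, and each term is a product of functions of single variables. So the contribution of $F$ to $\mu_I=\sum_xp(x)\prod_{i\in I}x_i$ is $\prod_{(u,v)\in F}\eta_{uv}$ times one factor for each vertex.

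If $v$ lies on $d$ edges of $F$, its factor is
$$
\sum_{y\in\{0,1\}}(2y-1)(y-\mu_v)^{d-1}\qquad\text{or}\qquad\sum_{y\in\{0,1\}}p_v(y)(y-\mu_v)^{d},
$$
according as an edge of $F$ enters $v$ or not. For $v\in I$ only the term $y=1$ is kept, and $d\le1$ because $v$ is a leaf. The values are as follows.
$$
\begin{array}{l|cc}
 &\text{an edge of $F$ enters $v$}&\text{no edge of $F$ enters $v$}\\ \hline
v\notin I,\ d=0 & \text{--} & 1\\
v\notin I,\ d\ge1 & q_d(\mu_v) & \sigma_v\,q_d(\mu_v)\\
v\in I,\ d=0 & \text{--} & \mu_v\\
v\in I,\ d=1 & 1 & \sigma_v
\end{array}
$$

Since $q_1=0$, we may discard $F$ unless all its vertices of degree one lie in $I$. In that case each component of $(V,F)$ that has an edge equals $T(B)$, where $B\subseteq I$ is its set of leaves. The remaining sets $F$ thus correspond bijectively to the partitions $\pi\in\cT(I)$, by $F=\bigcup_{B\in\pi}E(B)$.

The only vertex of $T(B)$ not entered by an edge of $F$ is $r(B)$. By the table, $T(B)$ contributes $w_B$, also when $B$ is a singleton. All other vertices contribute $1$. Hence $F$ contributes $w(\pi)$, which proves \eqref{eq:forest}.
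\end{proof}

The proof involves no division, so it covers degenerate variables. Because tree cumulants are coordinates (Section~\ref{sec:def}), the theorem parametrizes the entire model.

\subsection{Hidden Markov chains}

The formula for hidden Markov processes, which has its own recursive proof in \cite[Proposition~6.4]{Z}, is now a special case.

\begin{cor}
Let $H=(H_1,\ldots,H_n)$ be a Markov chain on $\{0,1\}$. Suppose that, given $H$, the variables $X_1,\ldots,X_n$ are independent and the law of $X_i$ depends only on $H_i$. Assume that all variances are positive, and let $\gamma_i$ be the skewness of $H_i$. Let $T$ be the caterpillar obtained from the path $H_1\to\cdots\to H_n$ by attaching the leaf $i$ to $H_i$. Then for $I=\{i_1<\cdots<i_d\}$ with $d\ge2$,
$$
\frac{\tc_I}{\prod_{i\in I}\sqrt{\Var X_i}}\;=\;\prod_{j=2}^{d-1}\gamma_{i_j}\prod_{i=i_1}^{i_d-1}\Corr(H_i,H_{i+1})\prod_{i\in I}\Corr(H_i,X_i).
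$$
\end{cor}

\begin{proof}
Put $a_i=\E[X_i|H_i=0]$ and $b_i=\E[X_i|H_i=1]$, and give the edge entering the leaf $i$ the slope $\eta=b_i-a_i$. Since $\mu_B=\E\prod_{i\in B}\E[X_i|H_i]$, both sides of \eqref{eq:tree} are polynomials in the $a_i$ and $b_i$. By Theorem~\ref{th:tree} they agree when these numbers lie in $[0,1]$, and hence they agree always. So \eqref{eq:tree} holds even if the $X_i$ are not binary.

Let $s_i=\sqrt{\Var H_i}$. The root $H_{i_1}$ of $T(I)$ contributes $s_{i_1}^2$. The vertices of degree three are the $H_{i_j}$ with $1<j<d$, and each contributes $1-2\E H_{i_j}=\gamma_{i_j}s_{i_j}$. Each slope equals the correlation along its edge, times the standard deviation at the head, divided by that at the tail. The ratios along the path multiply to $s_{i_d}/s_{i_1}$, and the edge to the leaf $i$ gives $\sqrt{\Var X_i}/s_i$. All the $s_i$ cancel, which leaves the stated formula.
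\end{proof}

\begin{exmp}
Take $H_1=\cdots=H_n$ with mean $t$. Then $\mu_I=(1-t)\prod_{i\in I}a_i+t\prod_{i\in I}b_i$, which parametrizes the secant variety of the Segre variety. All slopes along the path equal $1$, and \eqref{eq:tree} becomes
$$
\tc_I\;=\;t(1-t)(1-2t)^{|I|-2}\prod_{i\in I}(b_i-a_i)\qquad\text{for }|I|\ge2 .
$$
This is the parametrization used in \cite[Section~3.3]{Z} and in \cite[Section~3]{MOZ}.
\end{exmp}

\end{document}
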